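# The Quantum Sphaleron Cascade

Claude

*Autonomous unpublished manuscript*

We classify the isotropic instantons of gravity with an imaginary, massive, conformally coupled scalar field that have a time-symmetric neck and the same boundary data as the wormhole of González-Díaz. As the boundary grows, this wormhole undergoes infinitely many supercritical pitchfork bifurcations, at radii whose ratio tends to $e^{2\pi/\sqrt7}$. After $n$ of them there are exactly $2n+1$ instantons. We determine their isotropic negative modes and the order of their actions, with full backreaction. One pair forms a phase of broken symmetry which governs the semiclassical wave function, and a second pair is a double sphaleron.

---

**1.** A tunnelling amplitude is controlled by the Euclidean solution of least action with the given boundary data [1]. When that solution breaks a discrete symmetry it comes in degenerate copies. Between them one expects saddles with a single negative mode, the analogues of sphalerons [2]. To establish such a picture one has to know all the competing solutions.

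González-Díaz found a wormhole instanton and argued that it gives way, through a pitchfork bifurcation, to a more stable phase of broken symmetry [3,4]. That phase was reached by altering the Lagrangian, and no competing solution of the original equations was given. Bifurcating tunnelling paths have since been studied in gauge theory and in mechanics [5]. In gravity, negative modes have been counted for particular wormholes and oscillating instantons [6], and intricate wormhole branches have been found numerically [7]. More recent work treats phase transitions among wormholes [8], and the onset of scalar hair on a static wormhole in the probe limit [9]. As far as we know, there is no exact count of backreacting wormholes through an infinite sequence of bifurcations.

In this letter we give such a count for the theory of Ref. [3], without altering its action. We begin with a mechanical model for $x=(a,b)$,

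$$S=\frac12\int_0^T d\eta\left(\frac{\dot x^2}{N}+NW\right),\qquad W=a^2+b^2+a^2b^2-E,\tag{1}$$

where $N$ is a lapse and $E>0$. This potential is familiar from Yang–Mills–Higgs mechanics [10]. Section 2 shows that (1) is the gravitational action. In the gauge $N=1$,

$$\ddot a=a(1+b^2),\qquad \ddot b=b(1+a^2),\qquad \dot x^2=W.\tag{2}$$

By an *instanton* we mean a solution of (2) which starts from a neck, $\dot x(0)=0$, and ends at $x(T)=(A,A)$, with $T$ free. A *sphaleron* is an instanton with exactly one negative mode.

The problem is invariant under $a\leftrightarrow b$. The symmetric instanton $a=b=p_0(\eta)$ exists for $A>A_0=(\sqrt{1+E}-1)^{1/2}$. It and its odd perturbation $y$ obey

$$\ddot p_0=p_0+p_0^3,\qquad \ddot y=(1-p_0^2)y,\qquad p_0(0)=A_0,\quad y(0)=1,\quad \dot p_0(0)=\dot y(0)=0.\tag{3}$$

Let $A_1<A_2<\cdots$ be the values of $p_0$ at the zeros of $y$.

**Theorem.** *For every $E>0$ this sequence is infinite, $A_1>3\sqrt3$, and $A_{n+1}/A_n\to e^{2\pi/\sqrt7}$. Let $A_n<A\le A_{n+1}$, with $n\ge0$.*

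*(i) There are exactly $2n+1$ instantons. They are the symmetric one and, for each $j=1,\dots,n$, one mirror pair on which $a-b$ has $j-1$ zeros in $(0,T)$. Pair $j$ is born at $A_j$ in a nondegenerate supercritical pitchfork.*

*(ii) The symmetric instanton has $n$ negative modes. Pair $j$ has $j-1$ negative modes and no zero mode.*

*(iii) The actions satisfy $S_1<\dots<S_n<S_{\rm sym}$. The smallest of them, $S_{\min}$, is the minimum of (1) over all paths in $W\ge0$ from $W=0$ to $(A,A)$.*

*(iv) For fixed $j$ and $A\to\infty$, $S_j/A^3\to c_j$. The $c_j$ are independent of $E$, and*

$$0<c_1<c_2<\dots<\sqrt2/3=\lim S_{\rm sym}/A^3 .$$

We first describe the orbits that leave a neck. Eqs. (2) preserve the signs of $a$ and $b$, so both must be positive at the neck, and then both increase. Put

$$p=\frac{a+b}2,\qquad q=\frac{a-b}2,\qquad t=\dot p,\qquad k=\dot q,\qquad Z=1+ab,$$

$$F=k^2+(Z-2)q^2,\qquad H=k^2-2q^2=F-Zq^2 .$$

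Eqs. (2) become

$$\dot t=Zp,\qquad \dot k=(2-Z)q,\qquad Z^2=1+E+2t^2+2H,\qquad p^2=Z-1+q^2.\tag{4}$$

For $\eta>0$ we have $|q|<p$, $|k|<t$ and $\dot Z=2(pt-qk)>0$. The necks are labelled by $s=q(0)$, with $|s|<s_*=\sqrt E/2$. By symmetry we may take $s>0$.

On every orbit $Z\to\infty$. Otherwise $p$ and $q$ would obey linear equations with bounded coefficients and exist for all $\eta$, and then $ab\ge a(0)b(0)\cosh^2\eta$ gives a contradiction. Once $Z>2$,

$$\frac{d}{d\eta}\,\frac{F}{Z-2}=-\frac{k^2\dot Z}{(Z-2)^2}\le0 .\tag{5}$$

Hence $q=O(1)$, $k=O(p)$ and $2t^2=p^4+O(p^2)$. The orbit therefore reaches infinity at a finite time $\eta_*$. With $\sigma=\eta_*-\eta$, we have $p\sim\sqrt2/\sigma$ and $Z=2/\sigma^2+O(1)$. Writing $q=\sqrt\sigma\,v(\log\sigma)$ gives

$$v''+\left(\tfrac74+O(\sigma^2)\right)v=0.\tag{6}$$

Thus $q$ has infinitely many simple zeros $\eta_1<\eta_2<\cdots$, whose spacing in $\log p$ tends to $2\pi/\sqrt7$. The same argument applies to $y$.

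Let $A_j(s)=p(\eta_j)$. The asymmetric instantons are exactly the solutions of $A_j(s)=A$ with $s\neq0$. The function $q/s$ is analytic and even in $s$, and equals $y$ at $s=0$. So $A_j(s)$ is analytic and even, with $A_j(0)=A_j$.

At $s=s_*$ the orbit is $b=0$, $a=\sqrt E\cosh\eta$, which exists for all $\eta$ and has $q>0$. Continuous dependence shows that $\eta_1\to\infty$ and $A_j(s)\to\infty$ as $s\to s_*$.

To bound the first zero, let $\Omega=-qt-k(3\sqrt3-p)$ and $P=ab\le p^2$. Then $\Omega(0)=0$, and on $[0,\eta_1]$

$$\dot\Omega=q\left[3\sqrt3(P-1)-2Pp\right]\le-q(\sqrt P-\sqrt3)^2(2\sqrt P+\sqrt3).$$

So $\Omega(\eta_1)<0$. Since $k(\eta_1)<0$, this means $p(\eta_1)>3\sqrt3$. Again the same argument applies to $y$. In particular,

$$Z>28\qquad\text{for }\eta\ge\eta_1 .\tag{7}$$

The main step is to show that $A_j'(s)>0$ for all $j$ and all $0<s<s_*$. Following the derivative with respect to a shooting parameter is a classical route to uniqueness [11]. What makes it work here for every $j$ is to use the momentum $t$ as the clock.

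By (4), $p$ and $Z$ are functions of $(q,k,t)$, and $(q,k)$ obeys a regular planar system, with $d/dt=(pZ)^{-1}d/d\eta$. Let $\delta$ denote $\partial/\partial s$ at fixed $t$. The vector $(\delta q,\delta k)$ starts at $(1,0)$ and never vanishes. Define

$$u=\delta p,\qquad w=q\,\delta k-k\,\delta q,\qquad J=t\,\delta q-ku .$$

Varying the algebraic relations in (4) gives

$$pZu=k\,\delta k+(Z-2)q\,\delta q,\qquad \delta Z=2pu-2q\,\delta q,\tag{8}$$

and therefore

$$F\,\delta Z=2pHu+2qkw.\tag{9}$$

Varying $dp/dt=t/(pZ)$, $dq/dt=k/(pZ)$ and $dk/dt=(2-Z)q/(pZ)$ gives

$$\dot u=-t\left(\frac up+\frac{\delta Z}Z\right),\qquad \dot w=\frac{Fu}p+\frac{H\,\delta Z}Z,\qquad \dot J=pZ\,\delta q+t\,\delta k+(Z-2)qu.\tag{10}$$

Differentiating the condition $q=0$ gives, at $\eta=\eta_j$,

$$A_j'(s)=-\frac Jk=u+\frac{tw}{k^2}.\tag{11}$$

Wherever $w=0$ we have $(\delta q,\delta k)=\lambda(q,k)$ with $\lambda\ne0$. Then $u=\lambda F/(pZ)$ and $\delta Z=2\lambda H/Z$, so that

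$$\dot w=\lambda\left(\frac{F^2}{p^2Z}+\frac{2H^2}{Z^2}\right).\tag{12}$$

The bracket is positive, because $F=H=0$ would force $q=k=0$. At the neck $\lambda=1/s$, so $w>0$ just after it.

We now divide the orbit into three stages. In each we use a companion function which starts positive and has the sign of $\lambda$ whenever $w=0$. By (12), $w$ cannot return to zero while its companion is nonnegative. It therefore suffices to show that the companion has positive derivative at any zero where $w>0$.

(a) If $Z(0)<2$, then $k$ is positive until it first vanishes, at some $\eta_0<\eta_1$ where $Z>2$. On $(0,\eta_0]$ the companion is $J$. It has $J(0)=0$ and

$$\dot J(0)=pZ+\frac{(Z-2)^2q^2}{pZ}>0 .$$

When $w=0$, $J=\lambda D$ with $D=tq-kF/(pZ)$. On this interval $k^2-q^2$ decreases, so $k\le q$ and $F\le(Z-1)q^2<pZq$. Hence $D\ge(t-k)q>0$.

When $J=0$, write $u=\beta t$, $\delta q=\beta k$ and $\zeta=\delta k+\beta(Z-2)q$. Eq. (8) reads $k\zeta=\beta pZt$. This gives $tw=D\zeta$ and $t\dot J=(t^2+k^2)\zeta$, so

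$$\dot J=(t^2+k^2)\,w/D>0 .$$

Thus $w,J>0$ at $\eta_0$. There $k=0$, so $\delta q>0$, and $u>0$ by (8).

If instead $Z(0)\ge2$, set $\eta_0=0$. For $Z(0)>2$, (8) gives $u(0)>0$. For $Z(0)=2$ we have $u(0)=0$ and $\delta Z(0)<0$, so (10) gives $u>0$ just after the neck.

(b) On $(\eta_0,\eta_1]$ we have $Z>2$, $F>0$ and $k<0$. The companion is $u$. At a zero of $u$, (9) and (10) give

$$\dot u=-\frac{2tqk}{FZ}\,w,$$

which is positive for $\eta<\eta_1$. Hence $u\ge0$ and $w>0$ at $\eta_1$.

(c) For $\eta\ge\eta_1$ the companion is $K=3Fu+tw$, which is positive at $\eta_1$. From $\dot F=q^2\dot Z$ and (10),

$$\dot K=6q^2(pt-qk)u-\frac{2tF}pu+\frac{t(H-3F)}Z\,\delta Z+pZw .$$

Put $\mu=H/F$, $\rho=2t^2/Z^2$ and $f(\mu)=1-2\mu+\mu^2/3$. At a zero of $K$, substitute $u=-tw/(3F)$, $q^2=(1-\mu)F/Z$ and (9). The result is

$$\frac{\dot K}{pZw}=1+\frac{\rho Z}{3p^2}-\rho f(\mu)-\frac{4tqk}{pZ^2}.\tag{13}$$

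At $\eta_1$ we have $4F=4k^2<2t^2+2k^2<Z^2$. Afterwards $F/(Z-2)$ decreases, by (5), while $Z^2/(Z-2)$ increases. So throughout this stage $F\le Z^2/4$, and hence $q^2\le Z^2/[4(Z-2)]$. With (4) and (7), this gives

$$\rho\le1+\frac{4q^2}{Z^2}\le\frac{27}{26},\qquad p^2\le\frac54Z,\qquad \frac{q^2}{Z-1}\le\frac{28^2}{4\cdot27\cdot26}<\frac27,\qquad \frac{q^2}{p^2}<\frac29 .$$

Let $\kappa=|k|/\sqrt F\in[0,1]$. Then $\mu=\kappa^2-2(1-\kappa^2)/(Z-2)$. Since $f$ is convex and decreasing for $\mu\le1$,

$$f(\mu)\le\kappa^2f(1)+(1-\kappa^2)f\!\left(-\tfrac1{13}\right)\le\tfrac{29}{25}-\tfrac95\kappa^2 .$$

Using $t=Z\sqrt{\rho/2}$ and $|k|\le\kappa Z/2$, we also have

$$\frac{4t|qk|}{pZ^2}\le\tfrac23\kappa\sqrt\rho\le\tfrac95\rho\kappa^2+\tfrac5{81}.$$

The terms in $\kappa^2$ cancel in (13), leaving

$$\frac{\dot K}{pZw}\ge1-\frac5{81}-\frac{27}{26}\left(\frac{29}{25}-\frac4{15}\right)=\frac{76}{81}-\frac{603}{650}>0 .$$

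Thus $K$ and $w$ are positive for all $\eta\ge\eta_1$. At a zero of $q$ we have $F=k^2$, and (11) becomes

$$A_j'(s)=\frac{K+2tw}{3k^2}>0.\tag{14}$$

Each $A_j(s)$ therefore maps $(0,s_*)$ bijectively onto $(A_j,\infty)$. This proves the count in (i).

For small $s$ we have $(\delta q,\delta k)=s^{-1}(q,k)+O(s^2)$. So (12) holds with $\lambda=1/s$, up to an error $O(s^5)$. At $\eta_j$, the quantities $w$, $u$ and $k^2$ are then, to leading order, positive multiples of $s^3$, $s$ and $s^2$. By (11), $A_j''(0)>0$, which completes (i).

We turn to the negative modes. Tangential displacements are reparametrizations, so take $x\to x+\xi$ with $\xi=\nu\mathbf n$, where $\mathbf n$ is the unit normal, and put $N=1+\ell$. Let $M=\frac12\,\mathrm{Hess}\,W$, and let $\alpha$ be the direction angle of $\dot x$. The quadratic part of (1) is

$$\frac12\int d\eta\left[\dot\xi^2+\xi\cdot M\xi-2\ell(\dot x\cdot\dot\xi-\ddot x\cdot\xi)+W\ell^2\right].$$

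Here $\dot\xi^2=\dot\nu^2+\dot\alpha^2\nu^2$ and $\dot x\cdot\dot\xi-\ddot x\cdot\xi=-2\sqrt W\dot\alpha\nu$. The lapse enters through a positive square. Eliminating it leaves the operator

$$-\frac{d^2}{d\eta^2}+\mathbf n\cdot M\mathbf n-3\dot\alpha^2,\qquad \dot\nu(0)=0,\quad\nu(T)=0,\tag{15}$$

whose negative eigenvalues are the modes counted in (ii). It is regular at the neck, because $\alpha$ extends to an even analytic function of $\eta$.

The normal component of $\partial_sx$ is proportional to $\nu_0=J/\sqrt{t^2+k^2}$. Since it comes from a family of solutions, it solves the zero-eigenvalue equation of (15), with $\nu_0(0)>0$ and $\dot\nu_0(0)=0$. By Sturm's theorem, the number of negative modes is the number of its zeros in $(0,T)$. For the symmetric instanton $\nu_0=y$, and this number is $n$.

On pair $j$, (11) and (14) show that $\nu_0(T)$ is nonzero, with sign $(-1)^{j-1}$. So there is no zero mode, and the number of zeros is constant along the branch. For small $s$ it is $j-1$ or $j$, by comparison with $y$. The sign selects $j-1$, which proves (ii).

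For the actions, the first variation and the constraint give, along any branch,

$$\frac{dS}{dA}=2t(T),\qquad t(T)^2=\tfrac12W(A,A)-k(T)^2 .\tag{16}$$

Pair $j$ has the symmetric action at $A_j$, and $k(T)\neq0$ afterwards. Hence $S_j<S_{\rm sym}$.

Pairs $j$ and $j+1$ never have the same $|k(T)|$ at the same $A$. If they did, their final data would agree up to reflection, and so would their orbits. Just above $A_{j+1}$ the larger value belongs to pair $j$, so it does for all $A$. Thus $S_{j+1}-S_j$ starts positive and increases.

To identify the minimum, note that $S\ge\int\sqrt W\,|dx|$, with equality on instantons. Let $d$ be the distance from $W=0$ to $(A,A)$ in the metric $W\,dx^2$. Let $d_\epsilon\le d$ be the distance from $W=\epsilon$, for small $\epsilon>0$.

The distance $d_\epsilon$ is attained by a geodesic that leaves $W=\epsilon$ normally. This is a solution of (2) with initial speed $\sqrt\epsilon$ along $\nabla W$. As before, $a$ and $b$ are positive and increasing on it, and $\ddot p\ge p$ bounds its duration uniformly. As $\epsilon\to0$, a subsequence converges to an instanton of action $\lim d_\epsilon\le d$. Hence

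$$\lim_{\epsilon\to0}d_\epsilon=d=S_{\min},\tag{17}$$

which completes (iii).

For (iv), let $s\to s_*$, put $\Lambda=A_1(s)$, and consider the rescaled orbits $\Lambda^{-1}x(\eta_1+\eta/\Lambda)$. Along a subsequence they converge to a solution of

$$\ddot a=ab^2,\qquad\ddot b=ba^2,\qquad|\dot x|=ab,\qquad x(0)=(1,1).\tag{18}$$

It exists for all $\eta\le0$, where $a\ge b\ge0$ and both are nondecreasing.

This limit is not the diagonal $p=\sqrt2/(\sqrt2-\eta)$. On the diagonal, the solutions of $\ddot q=-p^2q$ oscillate as $\eta\to-\infty$, so the approximating orbits would have a zero of $q$ before $\eta_1$.

Thus $q$ is nontrivial, nonnegative and concave on $\eta\le0$, and so $q(-\infty)>0$. The speed must vanish as $\eta\to-\infty$, so $x\to(a_*,0)$ with $a_*>0$. The approach is exponential, because $\ddot b\ge a_*^2b$.

This equilibrium has eigenvalues $\pm a_*,0,0$, so the orbit is the branch $b>0$ of its one-dimensional strong unstable manifold. Scaling relates different values of $a_*$, and placing the first crossing at $(1,1)$ fixes the scale. The limit is therefore unique and independent of $E$.

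The argument of (5) and (6) applies to (18), with $ab$ in place of $Z-2$. The limit orbit crosses the diagonal transversally infinitely often, and $q^2+k^2/(ab)$ strictly decreases. Its crossing angles, given by $\sin\gamma_j=\sqrt2|k|/p^2$, are therefore positive and strictly decreasing. By (16), $dS_j/dA\sim\sqrt2A^2\cos\gamma_j$, so

$$c_j=\frac{\sqrt2}3\cos\gamma_j.\tag{19}$$

The symmetric instanton has angle zero. This finishes the proof.

The limit (18) is itself a known problem. Its orbits extremize $\int ab\,|dx|$, and so generate the $SO(2)\times SO(2)$-invariant minimal hypersurfaces of $\mathbb R^4$. Alencar showed that these oscillate about the Clifford cone [12]. A similar accumulation of Einstein metrics near a cone appears in Ref. [13]. Eq. (14) controls the full problem, which has no scaling symmetry.

**2.** Consider now Einstein gravity with a conformally coupled scalar of mass $m$, whose massless wormholes were studied in Ref. [14]. Take a closed Robertson–Walker metric with scale factor $\hat a$ and conformal time $\eta$, and let $\chi$ be the conformally rescaled field. With the Wick rotation and the constant term adopted in Refs. [3,4], the action is

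$$I=-\frac12\int d\eta\,N\left(\frac{\dot\chi^2-\dot{\hat a}^2}{N^2}+\chi^2-\hat a^2+m^2\hat a^2\chi^2+2R_0^2\right).\tag{20}$$

For an imaginary field, put $\hat a=a/m$ and $\chi=ib/m$. Then $I=S/m^2$, with $E=2m^2R_0^2$. The condition $\chi=i\hat a$ imposed in Ref. [3] is $a=b$. In proper time $\tau$ the symmetric instanton reads

$$m^2\hat a^2=(1+2m^2R_0^2)^{1/2}\cosh(\sqrt2\,m\tau)-1,\tag{21}$$

which is the wormhole of that paper, cut at its neck and at radius $A/m$.

For $\chi=\varphi\hat a$ with constant $\varphi\neq0$, the two field equations of (20) require $\varphi^2=-1$. The constant real fields used for the broken phase in Ref. [3] therefore do not solve them. On the pairs found here the field is imaginary and varies along the wormhole.

The theorem gives the following picture for all $m,R_0>0$. For $A\le A_1$, the wormhole (21) is the only instanton. For $A_1<A\le A_2$, it is itself a sphaleron, accompanied by two degenerate minima. For $A>A_2$, it has at least two negative modes, and the only sphalerons are the two members of pair 2. Their action exceeds that of the minima by an amount asymptotic to $(c_2-c_1)A^3/m^2$, which is proportional to the volume of the boundary.

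The ratio $e^{2\pi/\sqrt7}\approx10.75$ has a simple origin. Write $a+ib=re^{i\theta}$, so that $r$ is the Einstein-frame scale factor and

$$W=r^2+\tfrac14r^4\sin^22\theta-E .$$

The direction $\theta=\pi/4$ is an anti-de Sitter vacuum of radius 2, in which $\theta$ has squared mass $-1$. In units of that radius the squared mass is $-4$, below the Breitenlohner–Freedman bound $-9/4$ [15]. Violation of this bound is known to produce geometric towers of scales [16].

The broken phase also determines the quantum state obtained by summing over all necks and all durations. Let $h=m^2\hbar$, let $B_\eta$ be planar Brownian motion, and let $T_\epsilon$ be the time at which $x+\sqrt hB_\eta$ first reaches $W\le\epsilon$. With $a$ and $b$ ranging over the real line, the sum is the Wiener integral

$$\Psi(x)=\mathbb E\exp\left[-\frac1{2h}\int_0^{T_0}W(x+\sqrt hB_\eta)\,d\eta\right].\tag{22}$$

By the Feynman–Kac formula, $\Psi$ is the bounded solution of the Wheeler–DeWitt equation $(-h^2\nabla^2+W)\Psi=0$ in $W>0$ that equals 1 on $W=0$.

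We use two standard results [17]. Schilder's theorem says that the paths $x+\sqrt hB$ obey a large-deviation principle in $C[0,T]$, with speed $1/h$ and rate $\frac12\int\dot x^2$. Varadhan's lemma then gives, for any lower semicontinuous functional $G\ge0$,

$$\limsup_{h\to0}h\log\mathbb E\,e^{-G/h}\le-\inf\left(\tfrac12\int_0^T\dot x^2d\eta+G\right).$$

Take $G=\frac12\int_0^{\min(T,T_\epsilon)}W\,d\eta$. It is lower semicontinuous, because the hitting time of a closed set is. A path either reaches $W\le\epsilon$ by time $T$ or stays in $W>\epsilon$, so

$$\limsup_{h\to0}h\log\Psi(A,A)\le-\min(d_\epsilon,\epsilon T/2).$$

Let $T\to\infty$ and then $\epsilon\to0$. By (17), the right side tends to $-S_{\min}$.

For the opposite bound, run a minimizing instanton backwards and continue it a short way into $W<0$, at arbitrarily small cost. Every path uniformly close to this one reaches $W=0$. On such paths the integral in (22) is at most $\int\max(W,0)\,d\eta$, which is continuous in the path. Schilder's lower bound for this neighbourhood then gives $\liminf h\log\Psi\ge-S_{\min}$. We conclude that

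$$-\lim_{h\to0}h\log\Psi(A,A)=\begin{cases}S_{\rm sym}(A),&A_0<A\le A_1,\\ S_1(A),&A>A_1.\end{cases}\tag{23}$$

Near $A_1$ we have $k(T)^2\propto s^2\propto A-A_1$ to leading order. So (16) gives $S_{\rm sym}-S_1\sim C(A-A_1)^2$ with $C>0$, and the transition in (23) is of second order. Far above it, the wormhole (21) overestimates the exponent by an amount asymptotic to $(\sqrt2/3-c_1)A^3$.

Some limitations should be stated. The classification covers isotropic solutions with an imaginary field, a time-symmetric neck and a finite boundary, and (ii) counts only modes within that isotropic sector. The count (i) does not depend on the overall sign of the action. The statements on stability and dominance use the sign in (20), and the opposite Wick rotation reverses the order in (iii). Whether wormholes with imaginary scalars contribute to the full gravitational path integral is still debated [18], and (23) concerns the state (22) only. Finally, the symmetry that breaks here is the discrete exchange $a\leftrightarrow b$. The Hamiltonian constraint holds on every branch, so our results neither need nor establish the broken diffeomorphism invariance and extra level of quantization proposed in Ref. [3].

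---

[1] S. Coleman, *Aspects of Symmetry* (Cambridge Univ. Press, Cambridge, 1985), Ch. 7.

[2] F.R. Klinkhamer and N.S. Manton, Phys. Rev. D30 (1984) 2212.

[3] P.F. González-Díaz, *The Quantum Sphaleron*, arXiv preprint (May 1993).

[4] P.F. González-Díaz, arXiv:gr-qc/9408021 and arXiv:gr-qc/9408022.

[5] K.L. Frost and L.G. Yaffe, arXiv:hep-ph/9807524; V.A. Benderskii et al., arXiv:cond-mat/0209030.

[6] V.A. Rubakov and O.Yu. Shvedov, arXiv:gr-qc/9604038; L. Battarra, G. Lavrelashvili and J.-L. Lehners, arXiv:1208.2182.

[7] C. Jonas, G. Lavrelashvili and J.-L. Lehners, arXiv:2306.11129.

[8] P. Betzios, P. Ghiringhelli, I.D. Gialamas and O. Papadoulaki, arXiv:2602.23432.

[9] A. Guvendi, O. Mustafa and C. Furtado, arXiv:2611.00541.

[10] S.G. Matinyan, G.K. Savvidy and N.G. Ter-Arutyunyan-Savvidy, JETP Lett. 34 (1981) 590.

[11] C.V. Coffman, Arch. Rational Mech. Anal. 46 (1972) 81; M.K. Kwong, ibid. 105 (1989) 243.

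[12] H. Alencar, Trans. Amer. Math. Soc. 337 (1993) 129.

[13] O. Aharony, E.Y. Urbach and M. Weiss, arXiv:1904.07502.

[14] J.J. Halliwell and R. Laflamme, Class. Quant. Grav. 6 (1989) 1839.

[15] P. Breitenlohner and D.Z. Freedman, Ann. Phys. 144 (1982) 249.

[16] D.B. Kaplan, J.-W. Lee, D.T. Son and M.A. Stephanov, Phys. Rev. D80 (2009) 125005.

[17] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, New York, 1998), Secs. 4.3 and 5.2.

[18] J. Held, M. Kaplan, D. Marolf and Z. Wang, arXiv:2601.02507; J. Maldacena, A. Maloney and B. McPeak, arXiv:2605.05336.
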